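\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\LGr}{LGr}

\title[Two orthants for the cyclotomic family]{Ping-pong on two orthants for the cyclotomic hypergeometric groups in $\operatorname{Sp}_4(\mathbb{R})$}
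\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Filip and Fougeron that, for each $N\geq 4$, the hypergeometric group with parameters $\left(\tfrac{N-3}{2N},\tfrac{N-1}{2N},\tfrac{N+1}{2N},\tfrac{N+3}{2N}\right)$ and a maximally unipotent point is discrete in $\Sp_4(\bR)$ and projectively isomorphic to $\bZ * \bZ/N$.
Once the generators are written as block companion matrices, they play ping-pong on two coordinate orthants.
The verification comes down to the inequality $|3-4\sin^2(k\pi/N)|\leq 3-4\sin^2(\pi/N)$ for $0<k<N$.

The same orthants yield a domain of discontinuity in the Lagrangian Grassmannian, and they also handle all seven thin groups of Brav and Thomas.
\end{abstract}

\maketitle
\noindent\hrulefill
\tableofcontents
\noindent\hrulefill

\section{Introduction}

Hypergeometric monodromy groups have explicit generators, due to Levelt, and their Zariski closures were determined by Beukers and Heckman \cite{BH}.
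It is much harder to find the relations among the generators, or to decide whether the group is discrete.
Among the fourteen integral symplectic examples of rank $4$ with a maximally unipotent point, Brav and Thomas \cite{BT} showed that seven are projectively free products.
Filip and Fougeron \cite{FF} placed two of these seven in an infinite family, and proved that every member of it is discrete and projectively a free product.

The purpose of this text is to give an elementary proof of their theorem that can be checked by hand in a few pages.
The only outside input is the classical description of the local monodromy of a hypergeometric equation.

\subsubsection*{The cyclotomic family}
Fix an integer $N\geq 4$ and consider the operator
\begin{equation}\label{eqn:operator}
	D^4-z\prod_{j=1}^4(D+\alpha_j),\qquad D=z\partial_z,
\end{equation}
with $\alpha_\bullet=\left(\tfrac{N-3}{2N},\tfrac{N-1}{2N},\tfrac{N+1}{2N},\tfrac{N+3}{2N}\right)$.
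Its monodromy group $\Gamma_N\subset\Sp_4(\bR)$ is generated by the local monodromies $R$ at $\infty$ and $T$ at $1$.
Write $P\Gamma_N$ for the image in $\PSp_4(\bR)$, and $Y_N$ for the orbifold obtained from $\bP^1(\bC)\setminus\{0,1\}$ by making $\infty$ a cone point of order $N$.

\begin{theoremintro}[Presentation and discreteness, \cite{FF}]\label{thm:main}
	For every $N\geq 4$:
	\begin{enumerate}
		\item The group $P\Gamma_N$ has the presentation $\langle R,T \mid R^N=1\rangle$, and monodromy gives an isomorphism $\pi_1^{orb}(Y_N)\to P\Gamma_N$.
		\item The projection $\Gamma_N\to P\Gamma_N$ is an isomorphism for odd $N$, and has central kernel $\{\pm 1\}$ for even $N$.
		\item Both $\Gamma_N\subset \Sp_4(\bR)$ and $P\Gamma_N\subset\PSp_4(\bR)$ are discrete.
	\end{enumerate}
\end{theoremintro}

\begin{proof}
	In \S\ref{ssec:block} we give matrices for $R$ and $U:=RT$, and see that $R^N=(-1)^{N+1}$.
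	Corollary~\ref{cor:faithful} shows that $P\Gamma_N$ is discrete and has the presentation $\langle R,U\mid R^N=1\rangle$.
	Replacing the generator $U$ by $T=R^{-1}U$ gives the presentation in (i), which is also that of $\pi_1^{orb}(Y_N)$ in terms of the loops around $\infty$ and $1$.
	It follows that the kernel of $\Gamma_N\to P\Gamma_N$ is normally generated by $R^N=(-1)^{N+1}$, which is (ii).
	Finally, $\Gamma_N$ is discrete because $\Sp_4(\bR)\to\PSp_4(\bR)$ is a finite covering.
\end{proof}

\subsubsection*{Lagrangians}
The second theorem of \cite{FF} concerns the Grassmannian $\LGr(\bR^4)$ of Lagrangian planes.
It is used there to obtain discreteness.
We do not need it for that purpose, but it also has a short proof.

\begin{theoremintro}[Action on Lagrangians, \cite{FF}]\label{thm:domain}
	For every $N\geq 4$, the action of $\Gamma_N$ is properly discontinuous on some nonempty invariant open subset of $\LGr(\bR^4)$.
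\end{theoremintro}

This is contained in Theorem~\ref{thm:wandering}.
Our open set is a disjoint union of translates of a single tile.
The finer description, in \cite[\S5]{FF}, of how a domain extends across the boundaries of its tiles is not required for the statement, and we do not recover it.

\subsubsection*{On the method}
The arguments of \cite{BT} and \cite{FF} use a simplicial cone, its mirror image, and all their translates by powers of $R$.
In \cite{FF} this leads to determining the signs of the four coordinates of five families of vectors, and those trigonometric estimates make up the longest section of the paper.
Discreteness is then deduced from an analysis of tangent crooked surfaces.

We instead play $R$ against the maximally unipotent element $U$, in a basis where both have the form $\left[\begin{smallmatrix}0&1\\-1&Z\end{smallmatrix}\right]$ with $2\times 2$ blocks.
The blocks of the powers of such a matrix are Chebyshev polynomials in $Z$.
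The ping-pong table consists of two orthants, which are visibly disjoint and do not depend on $N$.
All that remains is to see that certain $2\times2$ matrices have nonnegative entries (Proposition~\ref{prop:positivity}).

\subsubsection*{On thinness}
As explained in \cite[\S1]{FF}, the group $\Gamma_N$ is a Zariski dense subgroup of an arithmetic lattice in a product of copies of $\Sp_4(\bR)$.
Theorem~\ref{thm:main} implies that the index is infinite.
Indeed $\Gamma_N$ surjects onto $\bZ$, while every lattice in such a product has finite abelianization by Kazhdan's property (T).

\subsubsection*{Related work, and generalizations}
A second route to the results of \cite{FF} was found by Filip \cite{Fil}, who used analytic estimates for variations of Hodge structure to prove an Anosov property for a larger class of monodromy groups.
Yu and Zhang \cite{YZ} have extended his criterion for thinness to higher rank.
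Computer-assisted versions of the Brav--Thomas argument, for individual groups, are in \cite{BDN,RTTW}.
In \S\ref{sec:other} we show that our proof also applies to two larger families from \cite{Fil}, which together contain the seven groups of \cite{BT}.

Several of the ideas below are borrowed.
Ping-pong on simplicial cones for these groups, guided by the case of $\SL_2$, goes back to \cite{BT}.
With scalars in place of $2\times 2$ blocks, our argument is the familiar proof by signs that the modular group and its Hecke relatives are free products; see \cite{Alp} for $\PSL_2(\bZ)$.
The view of a symplectic group as $\SL_2$ over a matrix algebra is developed in \cite{ABRRW}.
Passing from a simplex to the Lagrangians that meet it, as we do in \S\ref{sec:lagrangians}, comes from \cite[\S5]{FF} and from independent work of Burelle and Kassel, surveyed in \cite{Kas}.
The contribution of this text is the block form of \S\ref{ssec:block} and the positivity that it exposes.

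\section{Hypergeometric groups in block form}

\paragraph{Outline of section}
We recall in \S\ref{ssec:background} how to recognize the generators of a hypergeometric group, and in \S\ref{ssec:block} we write down a convenient pair.

\subsection{Background}\label{ssec:background}

\subsubsection{Setup}
Put $\theta:=\pi/N$.
Let $g_0,g_1,g_\infty$ be the monodromies of \eqref{eqn:operator} along the standard loops, so that $g_\infty g_1g_0=1$.
Then $R=g_\infty$, $T=g_1$ and $U=RT=g_0^{-1}$.
By \cite[\S\S2--3]{BH}, the representation is irreducible over $\bC$ and has these properties:
\begin{enumerate}
	\item[(H1)] The eigenvalues of $R$ are the $e^{2\pi i\alpha_j}$, that is, $-e^{\pm i\theta}$ and $-e^{\pm 3i\theta}$.
	\item[(H2)] All eigenvalues of $U$ are equal to $1$.
	\item[(H3)] The matrix $U-R=R(T-1)$ has rank $1$.
\end{enumerate}
Since $3\theta<\pi$, the eigenvalues in (H1) are distinct and different from $1$.
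In particular $R$ is diagonalizable, and $R^N=(-1)^{N+1}$.

\subsubsection{Rigidity}
Levelt's theorem \cite[Thm.~3.5]{BH} says that (H1)--(H3) determine the pair $(R,U)$ up to simultaneous conjugation.
We recall the proof.
Choose $v\neq 0$ such that $v,Rv,R^2v$ lie in the hyperplane $\ker(U-R)$.
Then $R^jv=U^jv$ for $0\leq j\leq 3$.
If these four vectors were dependent, the first three would span an invariant subspace on which $R=U$, and the two matrices would share an eigenvalue.
So they form a basis, in which $R$ and $U$ are the companion matrices of their characteristic polynomials.

This argument works over both $\bR$ and $\bC$, and by irreducibility an invariant symplectic form is unique up to scale.
We may therefore work with any pair of real symplectic matrices satisfying (H1)--(H3).

\subsection{Block companion matrices}\label{ssec:block}

\subsubsection{The generators}
Write vectors of $\bR^4$ as pairs $(x,y)$ with $x,y\in\bR^2$.
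For a $2\times 2$ matrix $Z$ set
\[
	M(Z):=\begin{bmatrix}0&1\\-1&Z\end{bmatrix},
	\qquad\text{so that}\qquad M(Z)(x,y)=(y,Zy-x).
\]
The characteristic polynomial of $M(Z)$ is $\det(\lambda^2-\lambda Z+1)$.
Introduce the numbers
\[
	p:=\cos\theta+\cos3\theta,\qquad
	q:=\cos\theta-\cos3\theta,\qquad
	t:=\frac{(p+2)^2-q^2}{q}.
\]
Because $0<\theta<3\theta<\pi$, we have $q>0$ and $qt=(2+2\cos\theta)(2+2\cos3\theta)>0$, so $t>0$.
Define
\begin{equation}\label{eqn:generators}
	\begin{aligned}
	Z_\infty&:=\begin{bmatrix}p&q\\q&p\end{bmatrix}, &\qquad R&:=M(-Z_\infty),\\
	Z_0&:=\begin{bmatrix}2&t\\0&2\end{bmatrix}, &\qquad U&:=M(Z_0).
	\end{aligned}
\end{equation}
The matrix $Z_\infty$ has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $2\cos\theta$ and $2\cos3\theta$ respectively.
This gives (H1).
Both eigenvalues of $Z_0$ are $2$, which gives (H2).
The only nonzero block of $U-R$ is $Z_0+Z_\infty$, whose determinant $(p+2)^2-q(q+t)$ vanishes by the choice of $t$.
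This gives (H3).

\subsubsection{The symplectic form}
Define a symmetric form on $\bR^2$ and a symplectic form on $\bR^4$ by
\[
	Q(x,y):=x_1y_2+x_2y_1,\qquad
	\omega\big((x,y),(x',y')\big):=Q(x,y')-Q(y,x').
\]
If the two diagonal entries of $Z$ are equal, then $Q(Zy,y')=Q(y,Zy')$, and hence $M(Z)$ preserves $\omega$.
So the matrices $R,U$ of \eqref{eqn:generators} are symplectic, and from now on they are our generators of $\Gamma_N$.

\section{Orthants and ping-pong}\label{sec:pingpong}

\paragraph{Outline of section}
In \S\ref{ssec:orthants} we state the ping-pong property and deduce faithfulness and discreteness.
We reduce it to the positivity of some $2\times 2$ matrices in \S\ref{ssec:reduction}, and check that positivity in \S\ref{ssec:computation}.

\subsection{The orthants}\label{ssec:orthants}

Inequalities between vectors or matrices are always meant entry by entry.
Consider the disjoint open subsets of $\bP(\bR^4)$
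\[
	\cC:=\bP\{(x,y)\colon x>0,\ y>0\},\qquad
	\cD:=\bP\{(x,y)\colon x<0,\ y>0\}.
\]
They are exchanged by the involution $E(x,y):=(-x,y)$.

\begin{theorem}[Ping-pong on orthants]\label{thm:pingpong}
	We have $U^k\cD\subset\cC$ for every integer $k\neq 0$, and $R^k\cC\subset\cD$ for $0<k<N$.
\end{theorem}

Let $G:=\langle r,u\mid r^N=1\rangle$, and define $\rho\colon G\to\PSp_4(\bR)$ by $r\mapsto R$, $u\mapsto U$.
Call $w\in G$ an \emph{$r$-word} if its reduced form in $\langle r\rangle*\langle u\rangle$ begins and ends with a nontrivial power of $r$; a single such power is allowed.
Applying the two inclusions of the theorem alternately, we get
\begin{equation}\label{eqn:rword}
	\rho(w)\,\cC\subset\cD\qquad\text{for every $r$-word }w.
\end{equation}

\begin{corollary}[Faithful and discrete]\label{cor:faithful}
	The homomorphism $\rho$ is injective, and its image $P\Gamma_N$ is discrete.
\end{corollary}

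\begin{proof}
	The set
	\[
		\cO:=\{g\in\PSp_4(\bR)\colon R^jgR^{-j}\cC\cap\cC\neq\emptyset\text{ for }j=0,1,2\}
	\]
	is an open neighborhood of the identity.
	Both claims follow if $\rho(w)\notin\cO$ for all $w\neq1$.
	By \eqref{eqn:rword}, it is enough to find $j\in\{0,1,2\}$ such that $r^jwr^{-j}$ is an $r$-word.
	If $w$ is a power of $r$, take $j=0$.
	Otherwise $w=r^kw'r^l$ for some integers $k,l$, where $w'$ begins and ends with a nontrivial power of $u$.
	Then any $j\not\equiv -k,\,l \pmod N$ will do, and at most two of the three values are excluded.
\end{proof}

\subsection{Reduction to positivity}\label{ssec:reduction}

Define the Chebyshev polynomials $S_k$, for all $k\in\bZ$, by
\[
	S_0=0,\qquad S_1=1,\qquad S_{k+1}(z)+S_{k-1}(z)=zS_k(z).
\]
The recursion gives the usual identities
\[
	S_{-k}=-S_k,\qquad S_k(-z)=(-1)^{k-1}S_k(z),\qquad
	S_k(2\cos\varphi)=\frac{\sin k\varphi}{\sin\varphi},
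\]
and also, by induction in both directions from $k=0$,
\[
	M(Z)^k=\begin{bmatrix}-S_{k-1}(Z)&S_k(Z)\\-S_k(Z)&S_{k+1}(Z)\end{bmatrix}.
\]

\begin{proposition}[Positivity]\label{prop:positivity}
	We have $S_k(Z_0)\geq 0$ for all $k\geq 0$, and $S_k(Z_\infty)\geq0$ for $0\leq k\leq N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pingpong}, given the proposition]
	By the formula for $M(Z)^k$ and the parity of $S_k$,
	\[
		U^kE=H_k(Z_0)\quad\text{and}\quad ER^k=(-1)^kH_k(Z_\infty),
		\quad\text{where }
		H_k:=\begin{bmatrix}S_{k-1}&S_k\\S_k&S_{k+1}\end{bmatrix}.
	\]
	The proposition gives $H_k(Z_0)\geq0$ for $k>0$ and, since $S_{-k}=-S_k$, also $H_k(Z_0)\leq 0$ for $k<0$.
	Likewise it gives $H_k(Z_\infty)\geq 0$ for $0<k<N$.
	An invertible nonnegative matrix has no zero row, so it takes positive vectors to positive vectors.
	An overall sign is invisible in $\bP(\bR^4)$.
	Hence $U^kE\,\cC\subset\cC$ for $k\neq0$ and $ER^k\cC\subset\cC$ for $0<k<N$.
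	As $E\cC=\cD$, these are the required inclusions.
\end{proof}

\subsection{The computation}\label{ssec:computation}

\begin{proof}[Proof of Proposition~\ref{prop:positivity}]
	Write the recursion as
	\[
		S_{k+1}-S_k=(z-2)S_k+(S_k-S_{k-1}).
	\]
	Since $Z_0-2=\left[\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right]\geq0$, induction gives $0=S_0(Z_0)\leq S_1(Z_0)\leq S_2(Z_0)\leq\cdots$.

	From the eigenvectors and eigenvalues of $Z_\infty$ we read off
	\[
		S_k(Z_\infty)=\frac12\begin{bmatrix}a+b&a-b\\a-b&a+b\end{bmatrix},
		\qquad a=\frac{\sin k\theta}{\sin\theta},\quad b=\frac{\sin 3k\theta}{\sin3\theta}.
	\]
	So we need $|b|\leq a$.
	For $k=0$ and $k=N$ both numbers vanish.
	For $0<k<N$ we have $\sin k\theta\geq\sin\theta>0$, so $a>0$, and the triple angle formula gives
	\[
		\frac ba=\frac{3-4\sin^2k\theta}{3-4\sin^2\theta}.
	\]
	The numerator lies between $-1$ and the denominator.
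	The denominator is at least $1$, because $\theta\leq\pi/4$.
	Therefore $|b/a|\leq1$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Lagrangians and proper discontinuity}\label{sec:lagrangians}

\paragraph{Outline of section}
In \S\ref{ssec:transfer} we transfer the ping-pong table to $\LGr(\bR^4)$.
In \S\ref{ssec:tile} we find an open set there which is disjoint from all its nontrivial translates.

\subsection{From cones to Lagrangians}\label{ssec:transfer}

\subsubsection{Setup}
For an open set $\cA\subset\bP(\bR^4)$, let $\cL(\cA)\subset\LGr(\bR^4)$ be the open set of Lagrangians $L$ such that $\bP(L)$ meets $\cA$.
This operation preserves inclusions and commutes with the action of $\PSp_4(\bR)$.
We will apply it to $\cC$, to $\cD$, and to the following two subsets of $\cC$:
\[
	\cC^+:=\bP\{(x,y)\colon 0<x<y\},\qquad \cC^-:=\bP\{(x,y)\colon 0<y<x\}.
\]
Recall that $U(x,y)=(y,Z_0y-x)$, so $U^{-1}(x,y)=(Z_0x-y,x)$.
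If $0<x<y$ then $Z_0y-x\geq 2y-x>y$, and the same holds with $x$ and $y$ exchanged.
Thus
\begin{equation}\label{eqn:halves}
	U\cC^+\subset\cC^+,\qquad U^{-1}\cC^-\subset\cC^-.
\end{equation}

\subsubsection{Disjointness}
Let $x,y,x',y'>0$.
Then
\[
	\omega\big((x,y),(-x',y')\big)=Q(x,y')+Q(y,x')>0.
\]
If moreover $x<y$ and $y'<x'$, then
\[
	\omega\big((x,y),(x',y')\big)=Q(x,y')-Q(y,x')<0.
\]
Since $\omega$ vanishes on a Lagrangian, we conclude that
\begin{equation}\label{eqn:disjoint}
	\cL(\cC)\cap\cL(\cD)=\emptyset,\qquad \cL(\cC^+)\cap\cL(\cC^-)=\emptyset.
\end{equation}

\subsection{The domain}\label{ssec:tile}

\begin{theorem}[A wandering open set]\label{thm:wandering}
	The open set $W:=\cL(\cC^+)\cap\cL(U\cC^-)$ is nonempty, and its translates $\rho(w)W$, for $w\in G$, are pairwise disjoint.
	The group $\Gamma_N$ acts properly discontinuously on their union $\Omega_N$.
\end{theorem}

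\begin{proof}
	Let $e:=(1,1)\in\bR^2$ and $s:=1+t/4>1$.
	The vectors $v:=(e,se)$ and $v':=U(se,e)=(e,Z_0e-se)$ represent points of $\cC^+$ and $U\cC^-$ respectively, and
	\[
		\omega(v,v')=Q(e,Z_0e)-2s\,Q(e,e)=(4+t)-4s=0.
	\]
	So some Lagrangian contains both, and $W\neq\emptyset$.

	By \eqref{eqn:halves} we have $U^kW\subset\cL(\cC^+)$ for $k\geq0$ and $U^kW\subset\cL(\cC^-)$ for $k<0$.
	In particular $U^kW\subset\cL(\cC)$ for all $k$.
	By \eqref{eqn:disjoint} we also get $U^kW\cap W=\emptyset$ for $k<0$, and hence for all $k\neq0$.

	If $w\in G$ is not a power of $u$, write $w=u^kw'u^l$ with $k,l\in\bZ$ and $w'$ an $r$-word.
	Then $\rho(w')U^lW\subset\cL(\cD)$ by \eqref{eqn:rword}, while $U^{-k}W\subset\cL(\cC)$.
	These sets are disjoint by \eqref{eqn:disjoint}, and applying $U^k$ gives $\rho(w)W\cap W=\emptyset$.

	The translates of $W$ therefore partition $\Omega_N$ into open sets, which $P\Gamma_N$ permutes freely.
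	A compact set $K\subset\Omega_N$ meets only finitely many of them, so $\gamma K\cap K\neq\emptyset$ for only finitely many $\gamma\in\Gamma_N$.
\end{proof}

\section{Other parameters}\label{sec:other}

\paragraph{Outline of section}
This section is not needed for Theorems~\ref{thm:main} and~\ref{thm:domain}.
We apply the same orthants to two families that were treated by Hodge theory in \cite{Fil}.
The seven groups of \cite{BT} are the cases $(N,m)=(4,3),(5,3),(6,5)$ and $\mu=\tfrac12,\tfrac13,\tfrac14,\tfrac16$ below.

\begin{theorem}[Two larger families]
	Consider the operator \eqref{eqn:operator}.
	\begin{enumerate}
		\item If $\alpha_\bullet=\left(\tfrac{N-m}{2N},\tfrac{N-1}{2N},\tfrac{N+1}{2N},\tfrac{N+m}{2N}\right)$ with $m$ odd and $3\leq m<N$, then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:domain} hold.
		\item If $\alpha_\bullet=\left(\mu,\tfrac12,\tfrac12,1-\mu\right)$ with $0<\mu\leq\tfrac12$, then the monodromy group is discrete and free on $R,T$, and the conclusion of Theorem~\ref{thm:domain} holds.
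	\end{enumerate}
\end{theorem}

\begin{proof}
	For (i), replace $3\theta$ by $m\theta$ throughout.
	Since $m$ is odd, we still have $R^N=(-1)^{N+1}$.
	The only step that changes is the inequality $|b|\leq a$, which becomes
	\[
		|\sin km\theta|\,\sin\theta\leq\sin k\theta\,\sin m\theta .
	\]
	We prove it for all integers $0<k,m<N$.
	Both sides are unchanged by $k\mapsto N-k$ and by $m\mapsto N-m$, so assume $k,m\leq N/2$.
	If $km\geq N$, then the bound $\sin\varphi\geq2\varphi/\pi$ on $[0,\pi/2]$ shows that the right side is at least $4km/N^2\geq4/N>\sin\theta$.
	If $km<N$, expand the four sines by Euler's product $\sin\varphi=\varphi\prod_{n\geq1}\big(1-\varphi^2/(n\pi)^2\big)$.
	All factors are positive, and with $c=(nN)^{-2}$ the $n$-th factors satisfy
	\[
		(1-k^2c)(1-m^2c)-(1-k^2m^2c)(1-c)=c\,(k^2-1)(m^2-1)\geq0.
	\]

	For (ii) with $\mu<\tfrac12$, replace the angles $\theta$ and $3\theta$ in \S\ref{ssec:block} by $0$ and $\varphi:=(1-2\mu)\pi$.
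	Then $a=S_k(2)=k$ and $|b|=|\sin k\varphi/\sin\varphi|\leq k$ for all $k\geq0$.
	For $\mu=\tfrac12$, take instead $t=4$ and let $Z_\infty$ be the transpose of $Z_0$.
	Then $Z_0+Z_\infty$ has rank $1$ and all eigenvalues of $R$ are $-1$, as required.
	In both cases $S_k(Z_\infty)\geq0$ for all $k\geq 0$, so $R^k\cC\subset\cD$ for all $k\neq0$.
	The proofs of Corollary~\ref{cor:faithful} and Theorem~\ref{thm:wandering} now apply with $G$ the free group on $r,u$.
\end{proof}

\end{document}
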